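\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bm 1}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Non-uniqueness for Maxwell--Stefan--Cahn--Hilliard systems]{Non-uniqueness
for Maxwell--Stefan--Cahn--Hilliard systems with logarithmic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The initial-boundary-value problem for Maxwell--Stefan--Cahn--Hilliard systems
with logarithmic entropy of mixing is shown to have several solutions when the
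mixture has at least four components. This happens already in one space
dimension and for every choice of positive friction coefficients. The initial data
are of class $C^{1,1}$ and touch a pure phase at one point. For a positive length
of time, the solutions are smooth and strictly positive at all $t>0$, and they
satisfy the energy and entropy equalities. Their number grows exponentially with the
number of species. The proof constructs different self-similar solutions with the
same piecewise quadratic datum. They have thin necks, whose widths solve a
quadratic algebraic system with many positive roots.
\end{abstract}

\keywords{Cross-diffusion systems, non-uniqueness, degenerate mobility,
Flory--Huggins energy, self-similar solutions, Maxwell--Stefan equations,
Cahn--Hilliard equations.}

\subjclass[2020]{35A02, 35C06, 35K52, 35K65, 35Q35.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

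\section{Introduction}

Phase separation in a mixture of several species can be modeled by combining
the Maxwell--Stefan friction law with a free energy that contains the entropy of
mixing and a gradient term. The result is a fourth-order cross-diffusion system
whose mobility degenerates where a species is absent. Huo, J\"ungel, and Tzavaras
\cite{HJT} proved that this system has global weak solutions, and that weak solutions
obeying the energy and entropy inequalities agree with a uniformly positive
strong solution as long as one exists. Whether the evolution is determined by the
initial state in general was left open. In this paper, we show that it is not.

\subsection{Model equations and state of the art}

The volume fractions $\bm c=(c_1,\ldots,c_n)$ take values in the simplex
$\Sigma=\{\bm c\in[0,1]^n:\sum_ic_i=1\}$ and solve
\begin{align}
  &\pa_tc_i=\diver\sum_{j=1}^nB_{ij}(\bm c)\na\mu_j,\quad
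  \mu_i=\log c_i+\pa_i\Psi(\bm c)-\Delta c_i\quad\mbox{in }\Omega,\ t>0,\label{1.eq}\\
  &\bm c(\cdot,0)=\bm c^0\quad\mbox{in }\Omega,\qquad
  \na c_i\cdot{\rm n}=\sum_{j=1}^nB_{ij}(\bm c)\na\mu_j\cdot{\rm n}=0
  \quad\mbox{on }\pa\Omega.\label{1.bic}
\end{align}
The mobility matrix $B$ is obtained by inverting the Maxwell--Stefan relations
(see Section \ref{sec.exam}), and $\Psi$ is a smooth interaction potential. The
system of \cite{HJT} is the case $\Psi=0$, and a quadratic $\Psi$ gives the
Flory--Huggins energy. The entropy and the free energy are
$$
  \H(\bm c)=\sum_{i=1}^n\int_\Omega\big(c_i(\log c_i-1)+1\big)dx,\quad
  \E(\bm c)=\H(\bm c)+\int_\Omega\Big(\Psi(\bm c)+\frac12|\na\bm c|^2\Big)dx.
$$
Smooth positive solutions satisfy
\begin{equation}\label{1.id}
\begin{aligned}
  \E(\bm c(t))+\sum_{i,j=1}^n\int_0^t\int_\Omega B_{ij}(\bm c)\na\mu_i\cdot\na\mu_j\,dxds
  &=\E(\bm c^0),\\
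  \H(\bm c(t))+\sum_{i,j=1}^n\int_0^t\int_\Omega B_{ij}(\bm c)\na\log c_i\cdot\na\mu_j\,dxds
  &=\H(\bm c^0).
\end{aligned}
\end{equation}

For a constant mobility matrix, the problem is well posed \cite{ElLu91}. For
degenerate mobilities, weak solutions were constructed by Elliott and Garcke for two
species \cite{ElGa96} and for a class of multicomponent systems \cite{ElGa97},
and in \cite{HJT} for general friction laws. Uniqueness of weak solutions with
degenerate mobility is listed as an open problem in the recent paper \cite{CGR26}.

More is known for related scalar equations. Fischer \cite{Fis13} proved uniqueness
for the quantum drift-diffusion equation in a natural class of weak solutions that
allows for vacuum. For the thin-film equation, uniqueness holds near special profiles
\cite{GKO08,Joh15} and in classes with a prescribed structure at the contact points
\cite{TaCh26}. Beretta, Bertsch, and Dal Passo \cite{BBD95} showed that weak solutions
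to that equation are not unique, because the weak formulation does not fix the behavior
at the free boundary. Such examples call for a selection criterion, for
instance an entropy inequality. The solutions constructed here have no free boundary,
and they satisfy both relations in \eqref{1.id} with equality.

\subsection{Key ideas of the analysis}

Let $m=n-1$ and $u=(c_1,\ldots,c_m)$, and suppose that $u$ depends on one space
variable. Near the pure phase $c_n=1$, the leading part of \eqref{1.eq} is
\begin{equation}\label{1.corner}
  \pa_tu_i+D_i\pa_x\big(u_i\pa_x^3(Mu)_i\big)=\nu D_i\pa_x^2u_i,\qquad
  (Mu)_i=u_i+\sum_{j=1}^mu_j,
\end{equation}
with constants $D_i>0$ and $\nu=1$. This system is invariant under
$u\mapsto\lambda^{-2}u(\lambda x,\lambda^2t)$, and so are the data $u_i=\alpha_i^\pm x^2$,
$\pm x>0$. Taking the curvatures $\alpha_i^\pm$ large is equivalent to taking $\nu$ small.

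We describe the mechanism formally. At time $t=1$, species $i$ has a thin neck
$D_iu_i\approx x^2+z_i^2$. Let $P_i$ be the jump of $\pa_x^2(Mu)_i$ in the initial
datum. It drives a flux $J_i\approx P_iz_i/\pi$ through the neck, and the chemical
potential drops along the neck with density $J_i/(D_iu_i)$. The neck is slightly
asymmetric, so this density has a nonzero first moment $b_i$, which acts as a source
for the height of the neck. This gives the relation
$$
  z_i^2/D_i\approx2\nu+c_0(M^{-1/2}b)_i
$$
with a universal constant $c_0>0$. To leading logarithmic order, $b$ is an explicit
linear function of $z$. For $m=1$ the feedback is negative, and there is one positive
root. For systems, the sign can be reversed, since a curvature jump in one species
drives a flux of the others. If at least two further species are present, they compete:
half of them acquire a wide neck and the rest a narrow one, and every such splitting
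is possible. The entropy term $2\nu$ has the sign that favors uniqueness, but the
competition overcomes it.

Two ingredients come from earlier work. Parabolic necks carrying a nearly constant
flux appear in the formal theory of pinch-off for the scalar Hele--Shaw equation
\cite{ABB96,DGKZ93}. The strategy of truncating several self-similar solutions with a
common datum is due to Jia and \v{S}ver\'ak \cite{JiSv15} for the Navier--Stokes
equations; see also \cite{GGM17} for the harmonic map heat flow.

\subsection{Main results}

Our hypotheses are as follows.
\begin{itemize}
\item[(A1)] Domain: $\Omega=I$ or $\Omega=I\times\Omega'$, where $I$ is a bounded
open interval containing $0$ and $\Omega'\subset\R^{d-1}$ is a bounded Lipschitz domain.
The variable in $I$ is called $x$.
\item[(A2)] Potential: $\Psi$ is smooth in a neighborhood of $\Sigma$.
\item[(B1)] The matrix $B(\bm c)$ is symmetric, and $B_{ij}\in C^\infty(\Sigma)$.
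\item[(B2)] There are $0<\lambda_*\le\lambda^*$ such that
$\lambda_*{\mathcal G}(\bm c)\le B(\bm c)\le\lambda^*{\mathcal G}(\bm c)$ on $\Sigma$, where
${\mathcal G}(\bm c)=\diag(\bm c)-\bm c\otimes\bm c$.
\end{itemize}
Condition (B2) is the bound on which the analysis of \cite{HJT} rests. We verify
(B1)--(B2) for the standard models in Section \ref{sec.exam}.

Let $\alpha=(\alpha^+,\alpha^-)\in(0,\infty)^{2m}$. We say that
$\bm c^0:\overline I\to\Sigma$ is a {\em datum of type $\alpha$} if it is smooth with
positive components on $\overline I\setminus\{0\}$, is constant near each endpoint of
$I$, and satisfies
$$
  c_i^0(x)=\alpha_i^\pm x^2\quad\mbox{for small }\pm x\ge0,\quad i=1,\ldots,m.
$$
We set $N_n=\binom{n-2}{\lfloor n/2\rfloor-1}$. Thus $N_4=2$, $N_5=3$, $N_6=6$, and
$N_n$ grows like $2^n/\sqrt n$.

\begin{theorem}[Non-uniqueness]\label{thm.main}
Let $n\ge4$ and let (A1)--(A2), (B1)--(B2) hold. There is a nonempty open set
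${\mathcal A}\subset(0,\infty)^{2m}$ such that for every datum $\bm c^0$ of type
$\alpha\in{\mathcal A}$ there exist $T>0$ and $N_n$ different solutions
$$
  \bm c\in C^\infty(\overline\Omega\times(0,T])\cap C^0([0,T];H^1(\Omega))
  \cap L^2(0,T;H^3(\Omega))
$$
to \eqref{1.eq}--\eqref{1.bic}. Each of them has positive components on
$\overline\Omega\times(0,T]$, fulfills $\sqrt{c_i}\na\mu_i\in L^2(\Omega\times(0,T))$,
and satisfies \eqref{1.id} for all $t\in[0,T]$. The solutions depend only on $(x,t)$,
and the limits $\lim_{t\to0}t^{-1}(c_1,\ldots,c_m)(0,t)$ exist and are pairwise different.
\end{theorem}

We add five remarks. First, whenever the existence theorem \cite[Theorem 1]{HJT}
applies, it continues each solution beyond $T$. Hence global weak solutions are not
unique. On $[0,T]$, our solutions have the regularity and satisfy the inequalities that
\cite[Theorem 2]{HJT} requires of the weak solution. So that weak-strong uniqueness
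theorem cannot be extended to strong solutions that are smooth and positive only for $t>0$.

Second, approximation by positive data does not select a solution. Each $\bm c$ is the
limit as $t_0\to0$ of the smooth positive solutions $\bm c(\cdot,t_0+\cdot)$, whose data
tend to $\bm c^0$ in $H^1(\Omega)$.

Third, the phenomenon is not tied to special coefficients or data. The mobility is
arbitrary, the curvatures range over an open set, and the shape of the datum away from
$x=0$ plays no role.

Fourth, if the model is symmetric under the exchange of species 1 and 2, the proof
provides data with $c_1^0=c_2^0$ and a solution with $c_1\ne c_2$. Two indistinguishable
species can therefore separate spontaneously, even when $\Psi=0$ and the energy is
strictly convex.

Finally, the theorem makes no statement about $n\le3$, or about strictly positive
initial data.

The proof is based on the following result for the integrated form of \eqref{1.corner}
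with $\nu=1$,
\begin{equation}\label{1.int}
  \pa_tU_i+D_i\pa_xU_i\,\pa_x^4(MU)_i=D_i\pa_x^2U_i,\quad x\in\R,\ t>0,\ i=1,\ldots,m.
\end{equation}

\begin{theorem}[Self-similar solutions]\label{thm.ss}
Let $m=n-1\ge3$ and $D\in(0,\infty)^m$. There is a nonempty open set
${\mathcal A}\subset(0,\infty)^{2m}$ such that for $\alpha\in{\mathcal A}$, system
\eqref{1.int} has $N_n$ smooth solutions of the form
$$
  U_i^s(x,t)=\alpha_i^\pm\Big(\frac{x^3}{3}+2D_itx\Big)
  +t^{3/2}W_i\Big(\frac{x}{\sqrt t}\Big),\quad\pm x>0,
$$
where $W$ and all its derivatives decay faster than any power at $\pm\infty$.
The functions $w_i(y)=D_i\pa_xU^s_i(y,1)$ are positive and satisfy $|yw_i'|\le3w_i$,
and the $N_n$ vectors $w(0)$ are pairwise different.
\end{theorem}

Section \ref{sec.prep} contains the reduction to $m$ equations and a linear estimate
that is used in both proofs. In Section \ref{sec.loc}, we deduce Theorem \ref{thm.main}
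from Theorem \ref{thm.ss}. The latter is proved in Section \ref{sec.ss}, which does not
depend on Section \ref{sec.loc}. Examples follow in Section \ref{sec.exam}.

\subsection*{Notation}

Products, quotients, and powers of vectors in $\R^m$ are taken componentwise, scalars
are identified with multiples of $\one=(1,\ldots,1)$, and a matrix acts on the vector
that immediately follows it. For example, $(DNp)_i=D_i(Np)_i$. We have
\begin{equation}\label{1.M}
  M={\rm Id}+\one\otimes\one,\quad N:=M^{-1}={\rm Id}-\tfrac1n\one\otimes\one,\quad
  M^{-1/2}={\rm Id}-\beta\,\one\otimes\one,
\end{equation}
where $\beta=(1-n^{-1/2})/m\in(0,1)$. The $L^2$ norm in the space variable is
$\|\cdot\|$, and $\jy=(1+y^2)^{1/2}$. We fix an even smooth function $\chi$,
nonincreasing in $|y|$, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$, and
put $\chi_R=\chi(\cdot/R)$. We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$, and
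$f\approx g$ if both $f\lesssim g$ and $g\lesssim f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of the mobility matrix and a linear estimate}\label{sec.prep}

\subsection{The system near a pure phase}

Let $\Sigma'=\{u\in[0,1)^m:\sum_iu_i<1\}$.

\begin{lemma}[Reduced system]\label{lem.red}
A smooth positive function $\bm c(x,t)=(u,1-\sum_iu_i)$ solves \eqref{1.eq} if and only if
$$
  u_t+\big(A(u)Mu_{xxx}-Q(u)u_x\big)_x=0.
$$
Here, $A$ and $Q$ are smooth matrix functions on $\Sigma'$, $A$ is symmetric, and for
some $D\in(0,\infty)^m$,
\begin{gather*}
  A(u)=\diag(Du)+O(|u|^2),\qquad Q(u)=\diag(D)+O(|u|)\quad\mbox{as }u\to0,\\
  \lambda_*\Big(1-\sum_iu_i\Big)\diag(u)\le A(u)\le\lambda^*\diag(u).
\end{gather*}
\end{lemma}

\begin{proof}
By (B2), the rows of $B$ sum to zero. Hence
$\sum_{j\le n}B_{ij}\pa_x\mu_j=\sum_{j\le m}B_{ij}\pa_x(\mu_j-\mu_n)$. With
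$\psi(u)=\Psi(u,1-\sum_iu_i)$, we have
$\mu_j-\mu_n=\log(u_j/c_n)+\pa_j\psi-(Mu_{xx})_j$. This gives the equation, with
$$
  A=(B_{ij})_{i,j\le m},\qquad Q=A\big(\diag(1/u)+c_n^{-1}\one\otimes\one+\psi''\big).
$$
The bounds for $A$ follow from (B2) and the Cauchy--Schwarz inequality. They imply
that $A_{ij}=0$ whenever $u_i=0$ or $u_j=0$. By (B1), $A_{ii}/u_i$ is smooth, and so is
$A_{ij}/(u_iu_j)$ for $i\ne j$. The remaining claims follow with
$D_i=(A_{ii}/u_i)(0)\ge\lambda_*$.
\end{proof}

Let $U^0(x)=\int_0^xu^0$, where $u^0=(c_1^0,\ldots,c_m^0)$. We will obtain $u$ as
$U_x$, where
\begin{equation}\label{2.U}
  \NN(U):=U_t+A(U_x)MU_{xxxx}-Q(U_x)U_{xx}=0,\qquad U=U^0,\ U_{xx}=0\ \mbox{ on }\pa I.
\end{equation}
Since $-U_t$ is the flux, these boundary conditions imply those in \eqref{1.bic}.

\subsection{A linear problem in similarity variables}

If $U=t^{3/2}G(x/\sqrt t)$, then $U_t=t^{1/2}(\Lambda G)(x/\sqrt t)$, where
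$$
  \Lambda G=\tfrac12(3G-yG').
$$
Let $E$ be the Hilbert space of $m$-component functions $G\in H^2_{\rm loc}(\R)$ with
finite norm $\|G\|_E^2=\|G''\|^2+\|G/\jy\|^2$. Interpolation on unit intervals shows that
$\|G'/\jy\|+\|G\|_{C^1([-2,2])}\lesssim\|G\|_E$. Consequently, $\chi_RG\to G$ in $E$ as
$R\to\infty$. Taylor's formula gives
\begin{equation}\label{2.taylor}
  |G(y)-G(0)-G'(0)y|+|\Lambda G(y)-\tfrac32G(0)-G'(0)y|\lesssim|y|^{3/2}\|G''\|.
\end{equation}

\begin{lemma}[Solvability]\label{lem.lin}
Let $w:\R\to(0,\infty)^m$ be locally Lipschitz with $K^{-1}y^2\le w_i\le K\jy^2$ and
$|yw_i'|\le3w_i$. For $\re\lambda\ge0$ and $S\in E'$, the equation
\begin{equation}\label{2.lin}
  MG''''+(\lambda+\Lambda)G/w=S
\end{equation}
has a unique distributional solution $G\in E$, and $\|G\|_E\lesssim\|S\|_{E'}$. Moreover,
\begin{align}
  \|(\lambda+\Lambda)G/\sqrt w\|&\lesssim\|\sqrt wS\|+\|G\|_E,\label{2.a}\\
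  \|\Lambda G/y\|_{L^2(|y|>1)}&\lesssim\|yS\|_{L^2(|y|>1)}+\|G\|_E
  \quad\mbox{if }\lambda=0,\label{2.b}
\end{align}
whenever the right-hand sides are finite. The constants depend only on $K$ and $m$.
Unique solvability and the bound for $\|G\|_E$ also hold for $w=y^2$ and $\lambda=0$,
if solutions and test functions are required to be odd.
\end{lemma}

\begin{proof}
Let ${\mathfrak b}(G,\phi)=\int(MG''\cdot\bar\phi''+((\lambda+\Lambda)G/w)\cdot\bar\phi)dy$.
For real $\xi\in C_0^\infty(\R)$, an integration by parts gives
\begin{equation}\label{2.drift}
  \re\int\xi\,\frac{\bar G_i\Lambda G_i}{w_i}dy
  =\frac14\int\Big(\Big(7-\frac{yw_i'}{w_i}\Big)\xi+y\xi'\Big)\frac{|G_i|^2}{w_i}dy.
\end{equation}
Therefore, every $G\in E$ satisfies
\begin{equation}\label{2.coerc}
  \liminf_{R\to\infty}\re{\mathfrak b}(G,\chi_RG)\ge\|G''\|^2+\|G/\sqrt w\|^2\gtrsim\|G\|_E^2.
\end{equation}
This proves the estimate in $E$ and uniqueness. The form ${\mathfrak b}$ is coercive on
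test functions, and ${\mathfrak b}(\cdot,\phi)$ is continuous on $E$ for each test function
$\phi$. These are the hypotheses of Lions' version of the Lax--Milgram theorem
\cite[Section III.2]{Sho97}, which yields existence. The same argument applies to odd
functions and $w=y^2$, since $G/y$ and $\Lambda G/y$ are then bounded near $0$.

For \eqref{2.a}--\eqref{2.b}, we test with $\xi(\lambda+\Lambda)G$, where $\xi=\chi_R$
or $\xi=(1-\chi)\chi_R$, respectively. By the equation, $G$ is of class $H^4$ on the
support of $\xi$. We have $(\Lambda G)''=-\frac12(G''+yG''')$ and
$|\xi^{(k)}|\lesssim\jy^{-k}$. After integrating the term with $G'''$ by parts, we obtain
$|\re\int MG''\cdot(\xi\Lambda\bar G)''dy|\lesssim\|G\|_E^2$. The term
$\re\bar\lambda\int MG''\cdot(\chi_R\bar G)''dy$ has a nonnegative limit. Young's
inequality and $R\to\infty$ finish the proof.
\end{proof}

\begin{lemma}[Response to a dipole]\label{lem.green}
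There is a constant $c_0>0$ with the following property. If $b\in\R^m$, $G\in E$ is odd,
and
$$
  \bigg|\int_\R\Big(MG''\cdot\phi''+\frac{\Lambda G\cdot\phi}{y^2}\Big)dy
  -b\cdot\phi'(0)\bigg|\le e\|\phi\|_E
$$
for all odd test functions $\phi$, then $G'(0)=c_0M^{-1/2}b+O(e)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.lin} and linearity, we may assume that $e=0$. Let $\Gamma$ solve the
scalar problem with $M$ and $b$ replaced by $1$. Then $\Gamma\neq0$, and
$c_0:=\Gamma'(0)>0$ by \eqref{2.coerc}. The function $\Gamma(y/\sqrt k)$ solves the
scalar problem with $M=k>0$ and $b=1$, and its derivative at $0$ is $c_0k^{-1/2}$.
It remains to diagonalize $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.main}}\label{sec.loc}

Take $D$ from Lemma \ref{lem.red} and ${\mathcal A}$ from Theorem \ref{thm.ss}. Let
$\bm c^0$ be of type $\alpha\in{\mathcal A}$, let $U^s$ be one of the corresponding
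self-similar solutions, and put $u^s=U^s_x$. We construct a solution to \eqref{2.U}
with datum $U^0$ that is asymptotic to $U^s$ at the origin. In this section,
$$
  r=(x^2+t)^{1/2},
$$
$T$ is small, and constants may depend on $U^s$ and $\bm c^0$ but not on $T$.

\subsection{An approximate solution}

For $x\ne0$, let $U^1=Q(u^0)u^0_x-A(u^0)Mu^0_{xxx}$. In the neighborhood of $0$ where
$u^0$ is piecewise quadratic, we have
$$
  U^1=2D\alpha^\pm x+V,\qquad V=(Q(u^0)-\diag D)u_x^0=O(|x|^3),
$$
and $V$ is smooth on each side of $0$. Let $\zeta$ be a cutoff function that is supported in
this neighborhood and equals one near $0$. We define
$$
  \bar U=U^0+tU^1-t\chi(x/\sqrt t)V+\zeta t^{3/2}W(x/\sqrt t),\qquad\bar u=\bar U_x.
$$

\begin{lemma}[Properties of $\bar U$]\label{lem.app}
The function $\bar U$ is smooth for $0<t\le T$ and equals $U^0$ near $\pa I$. It satisfies
$\bar u_i\approx r^2$, $1-\sum_i\bar u_i\approx1$, and
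\begin{gather*}
  |\bar u-u^0|+r|\bar u_x-u_x^0|\lesssim t,\quad|\bar u-u^s|\lesssim r^4,\quad
  |\bar u_x|\lesssim r,\\
  |\bar u_{xxx}|\lesssim r^{-1},\quad|\bar u_{xxx}-u^s_{xxx}|\lesssim1,\quad
  |\NN(\bar U)|\lesssim tr.
\end{gather*}
\end{lemma}

\begin{proof}
Outside any fixed neighborhood of $0$, the term with $W$ vanishes to infinite order
as $t\to0$, and the claims follow from the choice of $U^1$. Near $0$, we have
$\bar U=U^s+\Phi$ with $\Phi=t(1-\chi(x/\sqrt t))V$, and $|\pa_x^k\Phi|\lesssim tr^{3-k}$.
Together with Theorem \ref{thm.ss}, this gives all claims but the last one.
By \eqref{1.int},
\begin{align*}
  \NN(\bar U)&=\big[\Phi_t-(Q(\bar u)-\diag D)\bar u_x\big]
  +A(\bar u)M\Phi_{xxxx}-D\Phi_{xx}\\
  &\phantom{xx}+\big(A(\bar u)-\diag(Du^s)\big)MU^s_{xxxx}.
\end{align*}
Both terms in the square bracket equal $V+O(tr)$. The next two terms are $O(tr)$.
The last one is $O(r^4|U^s_{xxxx}|)=O(tr)$, by the decay of $W''''$.
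\end{proof}

\subsection{The linearized problem}

For $\kappa\in(0,1/2)$, put $\gamma=5/4+\kappa$ and
\begin{align*}
  \|F\|_X^2&=\int_0^Tt^{-2\gamma}\big(\|F/r\|^2+t^2\|F_t/r\|^2
  +t^2\|rF_{xxxx}\|^2\big)\frac{dt}{t},\\
  \|S\|_Y^2&=\int_0^Tt^{-2\gamma}\,t^2\|S/r\|^2\frac{dt}{t}.
\end{align*}
The spaces $X$ and $Y$ consist of functions on $I\times(0,T)$, and elements of $X$
satisfy $F=F_{xx}=0$ on $\pa I$. We write $X_\R$ and $Y_\R$ for the analogous spaces on
$\R\times(0,\infty)$.

Interpolation on intervals whose length is a small multiple of $(tr^2)^{1/4}\le r$ gives
\begin{equation}\label{3.interp}
  \|(tr^2)^{k/4}r^{-1}\pa_x^kF\|\lesssim\|F/r\|+t\|rF_{xxxx}\|,\quad0\le k\le4.
\end{equation}
For $F\in X$, we have $\frac{d}{dt}\|F_{xx}\|^2=2\int F_t\cdot F_{xxxx}dx$. Hence
$t^{-2\gamma}(\|F/r\|^2+t\|F_{xx}\|^2)$ belongs to $W^{1,1}$ as a function of $\log t$,
with norm $O(\|F\|_X^2)$, and is therefore bounded. Since
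$|F_x|\lesssim r^{1/2}\|F_{xx}\|+r^{-1/2}\|F/r\|$, it follows that
\begin{equation}\label{3.sup}
  \|F/r\|+t^{1/2}\|F_{xx}\|\lesssim t^\gamma\|F\|_X,\qquad|F_x|\lesssim t^\kappa r^2\|F\|_X.
\end{equation}

Let $v=DMu^s_{xxx}=O(1/r)$. We consider the operators
\begin{align*}
  \LL^sF&=F_t+Du^sMF_{xxxx}+vF_x-DF_{xx},\\
  \LL^0F&=F_t+A(\bar u)MF_{xxxx},\qquad\LL F=\LL^0F+vF_x-DF_{xx}.
\end{align*}
The first one is the linearization of \eqref{1.int} at $U^s$. We need no information on the
stability of $U^s$, because the right inverse below is not required to be causal.

\begin{lemma}[Right inverse]\label{lem.inv}
There is $\kappa\in(0,1/2)$ such that for all small $T$, the operator $\LL:X\to Y$ has
a right inverse whose norm is bounded independently of $T$.
\end{lemma}

\begin{proof}
{\em Step 1: The operator $\LL^s$.} Write $F=t^{3/2}G(y,\tau)$ with $y=x/\sqrt t$ and
$\tau=\log t$. Then
$$
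  t^{-1/2}\LL^sF=(\pa_\tau+\Lambda)G+wMG''''+{\mathcal K}G,\qquad
  {\mathcal K}G=v(y,1)G'-DG'',
$$
where $w\approx\jy^2$ is as in Theorem \ref{thm.ss}. Let $\mathsf H=L^2(\R;\jy^{-2}dy)$.
For $\re\lambda>0$ and $S\in\mathsf H$, Lemma \ref{lem.lin} provides a unique solution
$G={\mathcal T}_\lambda S\in E$ to $(\lambda+\Lambda)G+wMG''''=S$, and
\begin{equation}\label{3.res}
  \|G\|_E+\|(\lambda+\Lambda)G\|_{\mathsf H}+\|\jy G''''\|\lesssim\|S\|_{\mathsf H}
  \quad\mbox{uniformly in }\lambda.
\end{equation}
By the resolvent identity, $\lambda\mapsto{\mathcal K}{\mathcal T}_\lambda$ is holomorphic
with values in the bounded operators on $\mathsf H$. The part of ${\mathcal K}G$ in
$\{|y|>R\}$ has norm $O(R^{-1}\|S\|_{\mathsf H})$, while \eqref{3.res} gives
$$
  \|G\|_{H^4(-R,R)}+|\lambda|\,\|G\|_{L^2(-R,R)}\le C_R\|S\|_{\mathsf H}.
$$
Thus ${\mathcal K}{\mathcal T}_\lambda$ is compact and, by interpolation, tends to zero in norm
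as $|\lambda|\to\infty$. By the analytic Fredholm theorem,
${\rm Id}+{\mathcal K}{\mathcal T}_\lambda$ is invertible outside a discrete subset of the
half-plane. We choose $\kappa\in(0,1/2)$ such that the line $\re\lambda=\kappa$ misses
this set. On that line, the inverses are uniformly bounded, so
$G={\mathcal T}_\lambda({\rm Id}+{\mathcal K}{\mathcal T}_\lambda)^{-1}S$ also satisfies
\eqref{3.res}. Since $\|F/r\|=t^{5/4}\|G\|_{\mathsf H}$, the Fourier transform of
$e^{-\kappa\tau}G$ in $\tau$ and Plancherel's theorem yield a bounded right inverse
$Y_\R\to X_\R$ of $\LL^s$.

{\em Step 2: The operator $\LL^0$.} Let $S\in Y$ vanish near $t=0$. We solve
$A(\bar u)^{-1}F_t+MF_{xxxx}=A(\bar u)^{-1}S$ with zero initial value by the Galerkin
method in the sine basis of $I$. The eigenvalues of the symmetric matrix $A(\bar u)$
are comparable to $r^2$. Testing with $F_t$ therefore gives, with some $c>0$,
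$$
  c\|F_t/r\|^2+\frac{d}{dt}\int_IMF_{xx}\cdot F_{xx}dx\le C\|S/r\|^2.
$$
Multiplying by the decreasing function $t^{1-2\gamma}$ and integrating, we bound the term
with $F_t$ in $\|F\|_X$. In the limit, the equation bounds the term with $F_{xxxx}$. The
remaining term is controlled by Hardy's inequality, because $r$ increases in $t$ and hence
$\|(F/r)(t)\|\le\int_0^t\|F_t/r\|ds$. By density, $\LL^0$ has a right inverse $Y\to X$ with
a bound independent of $T$.

{\em Step 3: Gluing.} Let $R=T^{1/4}$ and $S\in Y$. We use the two right inverses to solve
$\LL^sF^s=\chi_{2R}S$, with the source extended by zero, and $\LL^0F^0=(1-\chi_{2R})S$.
Put $F=\chi_{4R}F^s+(1-\chi_R)F^0$. By \eqref{3.interp}, $\|F\|_X\lesssim\|S\|_Y$.

The error $\LL F-S$ contains the term $\chi_{4R}(A(\bar u)-\diag(Du^s))MF^s_{xxxx}$, whose
norm in $Y$ is $O(R^2\|S\|_Y)$. All other terms are commutators or come from
$\LL-\LL^0$. They are supported in $\{|x|\ge R\}$ and have the form
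$O(r^{k-2})\pa_x^kF^s$ or $O(r^{k-2})\pa_x^kF^0$ with $k\le3$. We have
$$
  tr^{k-3}=(t/r^2)^{1-k/4}(tr^2)^{k/4}r^{-1},
$$
and $t/r^2\le T^{1/2}$ on that set. Thus \eqref{3.interp} shows that
$\|\LL F-S\|_Y\lesssim T^{1/8}\|S\|_Y$. A Neumann series removes the error.
\end{proof}

\subsection{The nonlinear problem}

We write $\NN(\bar U+F)=\NN(\bar U)+\LL F+{\mathcal R}(F)$. With $u=\bar u+F_x$, the
remainder is
\begin{align*}
  {\mathcal R}(F)&=(A(u)-A(\bar u))MF_{xxxx}+\big[(A(u)-A(\bar u))M\bar u_{xxx}-vF_x\big]\\
  &\phantom{xx}-(Q(u)-\diag D)F_{xx}-(Q(u)-Q(\bar u))\bar u_x.
\end{align*}
If $\|F\|_X\le1$ and $T$ is small, then \eqref{3.sup} and Lemma \ref{lem.app} give
\begin{equation}\label{3.pos}
  u_i\approx r^2,\qquad1-\sum_iu_i\approx1.
\end{equation}
Since $A(u)-\diag(Du)$ vanishes to second order at $u=0$, the derivative of the square
bracket with respect to $F_x$ is
$O(r^2|\bar u_{xxx}|+|\bar u_{xxx}-u^s_{xxx}|)=O(1)$. For $F$, $\widetilde F$ in the
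unit ball of $X$ and $f=F-\widetilde F$, we infer that
$$
  |{\mathcal R}(F)-{\mathcal R}(\widetilde F)|\lesssim|F_x||f_{xxxx}|
  +|f_x|\big(|\widetilde F_{xxxx}|+|\widetilde F_{xx}|\big)+|f_x|+r^2|f_{xx}|.
$$
By \eqref{3.interp}--\eqref{3.sup}, the products have norm $O(T^\kappa\|f\|_X)$ in $Y$,
and the last two terms have norm $O(T^{1/2}\|f\|_X)$. Furthermore, ${\mathcal R}(0)=0$ and
$\|\NN(\bar U)\|_Y\lesssim T^{2-\gamma}$. Denote the right inverse of Lemma \ref{lem.inv}
by $\LL^{-1}$. For small $T$, the map $F\mapsto-\LL^{-1}(\NN(\bar U)+{\mathcal R}(F))$ is a
contraction of the unit ball of $X$. Its fixed point gives a solution $U=\bar U+F$
to \eqref{2.U}, and $\bm c=(u,1-\sum_iu_i)$ is positive for $t>0$ by \eqref{3.pos}.

For $t\ge t_0>0$, we have $U\in H^1_tL^2_x\cap L^2_tH^4_x$, so $u$ is H\"older continuous.
The eigenvalues of $A(u)M$ are positive and bounded away from zero there, so \eqref{2.U}
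is uniformly parabolic in the sense of Petrovskii. The equation is preserved by odd
reflection of $U-U(x_*)$ at an endpoint $x_*$ of $I$. Interior regularity for linear
parabolic systems \cite{Sol65} and a bootstrap argument show that $U$ is smooth on
$\overline I\times(0,T]$.

Lemma \ref{lem.app} and \eqref{3.sup} imply that $u(t)\to u^0$ in $H^1(I)$ as $t\to0$ and
that $\|u_x/r\|$ is bounded. Moreover, $\|\bar u_{xxx}\|^2\lesssim t^{-1/2}$, and
$\int_0^T\|F_{xxxx}\|^2dt\lesssim\|F\|_X^2$ because $r^2\ge t$ and $\gamma>1$. Hence
$\bm c\in L^2(0,T;H^3)$, and $\pa_x\sqrt{c_i}$ and $\sqrt{c_i}\pa_x\mu_i$ are square
integrable in space and time. The identities \eqref{1.id} hold between positive times, and
we may now let the initial time tend to zero. Finally, \eqref{3.sup} gives
$$
  t^{-1}u(0,t)=w(0)/D+O(t^\kappa).
$$
Thus the $N_n$ self-similar solutions lead to $N_n$ solutions with different limits, and we
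take the smallest of their existence times. If $d\ge2$, we regard them as functions
on $I\times\Omega'$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ss}}\label{sec.ss}

We solve \eqref{1.corner} with a small $\nu>0$ and the datum $u_0=(1+\sigma)x^2/D$, where
$\sigma(x)=\sigma^\pm\in\R^m$ for $\pm x>0$. Let $U_0=(1+\sigma)x^3/(3D)$. Then
$MU_0''''=P\delta_0$, where $\delta_0$ is the Dirac mass and
$$
  P=2M\big((\sigma^+-\sigma^-)/D\big).
$$
The function $U=U_0+t^{3/2}F(x/\sqrt t)$ solves the integrated form of \eqref{1.corner} if
\begin{align}
  MF''''+\frac{\Lambda F}{w}&=-P\delta_0+\nu\frac{w'}{w}\quad\mbox{in }\R,\label{4.F}\\
  w&=(1+\sigma)y^2+DF'>0.\label{4.w}
\end{align}
We will prescribe $w$, solve the linear equation \eqref{4.F}, and recover \eqref{4.w} by
a fixed-point argument. We begin with the algebraic system that determines $w(0)$.

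\subsection{The system for the neck widths}

For $p\in\R^m$, $\theta>0$, and $Z\in\R^m$, define
\begin{equation}\label{4.Xi}
  q(Z)=-p\big(ZNp+N(pZ)\big),\qquad\Xi(Z)=Z^2/D-\theta\one-M^{-1/2}(Dq(Z)).
\end{equation}

\begin{lemma}[Multiple roots]\label{lem.alg}
There exist $p\in\R^m$ and $\theta>0$ such that $\Xi$ has $N_n$ different zeros in
$(0,\infty)^m$ at which its Jacobian is invertible.
\end{lemma}

\begin{proof}
By \eqref{1.M},
$$
  q_i=p_i\Big(\frac1n\sum_{j=1}^mp_j(Z_i+Z_j)-2p_iZ_i\Big),\qquad
  \Xi_i=\frac{Z_i^2}{D_i}-\theta-D_iq_i+\beta\sum_{j=1}^mD_jq_j.
$$
With a small parameter $a>0$, we set $\theta=a^2\theta_0$ and
$$
  p_i=anD_i^{-3/2},\quad Z_i=a\sqrt{D_i}X_i\quad(i<m),\qquad p_m=1,\quad Z_m=a^2X_m.
$$
Then $D_iq_i=a^2X_i+O(a^3)$ for $i<m$ and $D_mq_m=a^2\tau+O(a^3)$, where
\begin{equation}\label{4.tau}
  \tau=D_m\Big(\sum_{j<m}\frac{X_j}{D_j}-\Big(2-\frac2n\Big)X_m\Big).
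\end{equation}
We use $\tau$ as an unknown in place of $X_m$. The function $a^{-2}\Xi$ is a polynomial
in $a$ and the unknowns. At $a=0$, after subtracting the last equation from the others,
the system $a^{-2}\Xi=0$ reads
\begin{equation}\label{4.lim}
  X_i^2-X_i+\tau=0\quad(i<m),\qquad\beta\sum_{j<m}X_j-(1-\beta)\tau=\theta_0.
\end{equation}
Let $k=\lfloor(m-1)/2\rfloor\ge1$ and $0<s<1/2$, and put
$$
  \tau=s(1-s),\qquad\theta_0=\beta\big(ks+(m-1-k)(1-s)\big)-(1-\beta)\tau.
$$
We obtain a solution to \eqref{4.lim} by giving any $k$ of the unknowns
$X_1,\ldots,X_{m-1}$ the value $s$ and the others the value $1-s$. There are
$\binom{m-1}{k}=N_n$ choices. If $s$ is small, then $\theta_0>0$, and \eqref{4.tau} gives
$X_m>0$ for each choice.

An element $(\dot X,\dot\tau)$ of the kernel of the linearization of \eqref{4.lim} satisfies
$\dot X_i=\dot\tau/(1-2X_i)$ and
$$
  \Big(\beta\,\frac{2k-(m-1)}{1-2s}-(1-\beta)\Big)\dot\tau=0.
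$$
The bracket is negative, so the kernel is trivial. By the implicit function theorem, all
these zeros persist for small $a>0$.
\end{proof}

We fix $p$ and $\theta$, and choose disjoint closed balls in $(0,\infty)^m$ centered at these
zeros. Let ${\mathcal Z}$ be one of the balls. Then $\Xi$ has a continuous local inverse
$\Xi^{-1}$ from a neighborhood of $0$ into ${\mathcal Z}$.

\subsection{A problem with prescribed mobility}

Let $\eps>0$ be small, let $c_0$ be as in Lemma \ref{lem.green}, and set
$$
  L=\log\frac1\eps,\qquad\delta=\Big(\frac{2\pi\eps}{c_0L}\Big)^{1/2},\qquad
  \eta=\delta\eps,\qquad\nu=\frac{\theta\eps^2}{2}.
$$
The necks will have width of order $\eps$, the jumps $P_i$ will be of order $\delta$, and
the fluxes of order $\eta$. Up to powers of $L$, $\delta$ equals $\eps^{1/2}$ and $\eta$
equals $\eps^{3/2}$. Note that
\begin{equation}\label{4.bal}
  c_0\delta\eta L=2\pi\eps^2.
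\end{equation}
Let $\sigma^\pm$ be any vectors with
\begin{equation}\label{4.sigma}
  \big|\sigma^\pm\mp\tfrac14\delta DNp\big|<\delta/L,\qquad\mbox{so that}\quad
  P=\delta p+O(\delta/L).
\end{equation}
We introduce the set
$$
  {\mathcal S}=\big\{g\in W^{1,\infty}(\R;\R^m):g(0)=0,\
  \|g\|_{L^\infty}+\|g'\|_{L^\infty}\le\eta\sqrt L\big\}.
$$
For $(Z,g)\in{\mathcal Z}\times{\mathcal S}$, we define
\begin{equation}\label{4.wdef}
  w=(1+\sigma)y^2+\eps^2Z^2+D(\ell NJ_0+g),
\end{equation}
where
$$
  J_0=\frac{\eta}{\pi}pZ,\qquad\ell(y)=-\chi(y)\,y\log\sqrt{y^2+\eps^2}.
$$
Until a fixed point has been found, all constants are independent of $\eps$, $\sigma^\pm$,
$Z$, and $g$.

We compare $1/w$ with the even function $\rho=(y^2+\eps^2Z^2)^{-1}$. All components of $\rho$
are comparable to $(y^2+\eps^2)^{-1}$. Since $|\ell|\lesssim L|y|$ and $|\ell'|\lesssim L$,
\begin{equation}\label{4.wb}
  |w\rho-1|\lesssim\delta L,\qquad|1/w-\rho|\lesssim\delta\rho+\eta L|y|\rho^2,\qquad
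  |w'-2y|\lesssim\delta|y|+\eta L.
\end{equation}
In particular, for small $\eps$, $w$ is positive and satisfies the hypotheses of
Lemma \ref{lem.lin} with $K=2$.

\begin{lemma}[Flux and first moment]\label{lem.mom}
Define $J=P\big/\int_{-1}^1w^{-1}dy$ and $b=J\int_{-1}^1yw^{-1}dy$. Then
$$
  \int_{-1}^1\frac{dy}{w}\approx\frac1\eps,\quad\int_{-1}^1\frac{y\,dy}{w}=O(\delta L),\quad
  J=J_0+O(\eta/L),\quad c_0b=\eps^2\big(Dq(Z)+O(L^{-1/2})\big).
$$
\end{lemma}

\begin{proof}
By \eqref{4.wb}, $\int_{-1}^1w^{-1}dy=\pi(\eps Z)^{-1}(1+O(\delta L))$. Together with
\eqref{4.sigma}, this gives the first and third claims. Next, we expand
$$
  1/w=\rho-\rho^2\big(\sigma y^2+D(\ell NJ_0+g)\big)+O(\delta^2L^2\rho).
$$
The substitution $y=\eps y'$ shows that
\begin{gather*}
  \int_0^1y^3\rho^2dy=L+O(1),\qquad\int_{-1}^1y\ell\rho^2dy=\frac{\pi L}{2\eps Z}+O(1/\eps),\\
  \int_{-1}^1|yg|\rho^2dy\lesssim\frac{\eta\sqrt L}{\eps}=\delta\sqrt L,\qquad
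  \int_{-1}^1|y|\rho\,dy\lesssim L.
\end{gather*}
Using $\sigma^+-\sigma^-=\frac12\delta DNp+O(\delta/L)$, we obtain
$$
  \int_{-1}^1\frac{y\,dy}{w}=-\frac{\delta L}{2}D\Big(Np+\frac{N(pZ)}{Z}\Big)+O(\delta\sqrt L).
$$
We multiply by $J$ and use \eqref{4.Xi} and \eqref{4.bal} to get the formula for $b$.
\end{proof}

We solve \eqref{4.F}, with $w$ given by \eqref{4.wdef}, in the form
$$
  F=F_\infty+H,\qquad F_\infty=2\nu y\big(1+(1-\chi)\sigma\big),\qquad H\in E.
$$
The equation for $H$ is
\begin{equation}\label{4.H}
  MH''''+\frac{\Lambda H}{w}=-P\delta_0+S,\qquad
  S=\frac{\nu w'-\Lambda F_\infty}{w}-MF_\infty''''.
\end{equation}
Since $\Lambda y=y$, we have $S=\nu(w'-2y)/w$ for $|y|\le1$, $S=O(\nu\delta)$ for
$1\le|y|\le2$, and $S=\nu Dg'/w$ for $|y|\ge2$. Hence, by \eqref{4.wb},
\begin{equation}\label{4.S}
  \|S\|_{E'}\lesssim\|S\|_{L^1(-1,1)}+\|yS\|_{L^2(|y|>1)}\lesssim\nu\delta L\lesssim\delta\eta.
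\end{equation}
By Lemma \ref{lem.lin}, problem \eqref{4.H} has a unique solution $H\in E$.

\subsection{Uniform estimates}

\begin{lemma}[Shape and height of the neck]\label{lem.neck}
The function $F$ satisfies
\begin{gather}
  \|F'-F'(0)-\ell NJ_0\|_{W^{1,\infty}(\R)}\lesssim\eta,\label{4.shape}\\
  F'(0)=\eps^2\big(\theta\one+M^{-1/2}(Dq(Z))+O(L^{-1/2})\big).\label{4.height}
\end{gather}
\end{lemma}

\begin{proof}
{\em Step 1: Energy estimate.} Let $G=H+\frac23J\chi$. Then
\begin{equation}\label{4.G}
  MG''''+\frac{\Lambda G}{w}=\Big(\frac Jw1_{(-1,1)}-P\delta_0\Big)+S
  +O(\eta)1_{\{1\le|y|\le2\}}.
\end{equation}
By the definition of $J$, the measure in parentheses has total mass zero. By
\eqref{2.taylor} and $\int_{-1}^1|y|^{3/2}\rho\,dy\lesssim1$, its action on $\phi\in E$ is
$b\cdot\phi'(0)+O(\eta\|\phi''\|)=O(\eta\|\phi\|_E)$. Lemma \ref{lem.lin} and \eqref{4.S}
therefore give
\begin{equation}\label{4.en}
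  \|G\|_E+\|H\|_E+\|\Lambda H/y\|_{L^2(|y|>1)}\lesssim\eta.
\end{equation}
Testing each component of \eqref{4.G} with $\chi$, we find that
\begin{equation}\label{4.mean}
  \int_{-1}^1\frac{\Lambda G}{w}dy=O(\eta).
\end{equation}
We insert $\Lambda G=\frac32G(0)+G'(0)y+O(\eta|y|^{3/2})$ and use the first two claims of
Lemma \ref{lem.mom}. This yields $G(0)=O(\eta\eps)$, and consequently
\begin{equation}\label{4.flux}
  \Lambda H+J=\Lambda G=O\big(\eta(|y|+\eps)\big)\quad\mbox{for }|y|\le1.
\end{equation}

{\em Step 2: Proof of \eqref{4.shape}.} On $(-1,1)$, we have
$MH''''=(J/w-P\delta_0)+f$ with $f=S-\Lambda G/w$. Hence, up to an affine function,
$MH''(y)$ equals
\begin{equation}\label{4.rep}
  \frac J2\int_{-1}^1\frac{|y-y'|-|y|}{w(y')}dy'+\frac12\int_{-1}^1|y-y'|f(y')dy'.
\end{equation}
By \eqref{4.S}, \eqref{4.mean}, and \eqref{4.flux}, both $\int_{-1}^1f\,dy$ and
$\int_{-1}^1|yf|dy$ are $O(\eta)$. Since $\big||y-y'|-|y|\big|\le|y'|$, the second term
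in \eqref{4.rep} is $O(\eta)$. In the first term, we replace $1/w$ by $\rho$, which
costs $O(\eta\delta L)$ by \eqref{4.wb}. As $\rho$ is even, what remains is
$$
  J\int_{|y|}^1(y'-|y|)\rho(y')dy'=-J\log\sqrt{y^2+\eps^2}+O(\eta)=J_0\ell'(y)+O(\eta).
$$
This function and $H''$ are $O(\eta)$ in $L^2(-1,1)$, so the affine function is $O(\eta)$
as well. We conclude that $F''=H''=\ell'NJ_0+O(\eta)$ on $(-1,1)$.

On $\{|y|>1\}$, the functions $H'=(3H-2\Lambda H)/y$, $H''$, and
$H''''=N(S-\Lambda H/w)$ are $O(\eta)$ in $L^2$, by \eqref{4.S} and \eqref{4.en}.
Thus $H'$ and $H''$ are uniformly $O(\eta)$ there, and so are $\ell NJ_0$ and its derivative.
Finally, $F'(0)=O(\eta)$ and $|F_\infty'|+|F_\infty''|\lesssim\nu\lesssim\eta$.
This proves \eqref{4.shape}.

{\em Step 3: Proof of \eqref{4.height}.} Let $H_o$ be the odd part of $H$, and let $\phi$
be an odd test function with $\|\phi\|_E\le1$. The operator $\Lambda$ preserves parity,
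$\rho$ is even, and $\phi(0)=0$. Therefore, \eqref{4.H} gives
\begin{align*}
  \int_\R\Big(MH_o''\cdot\phi''+\frac{\Lambda H_o\cdot\phi}{y^2}\Big)dy
  &=\int_\R\Big(\Big(\frac1{y^2}-\rho\Big)\Lambda H_o\Big)\cdot\phi\,dy\\
  &\phantom{xx}+\int_\R\Big(\Big(\rho-\frac1w\Big)\Lambda H\Big)\cdot\phi\,dy
  +\int_\R S\cdot\phi\,dy=:I_1+I_2+I_3.
\end{align*}
We have $I_3=O(\delta\eta)$ by \eqref{4.S}. For $|y|>1$, both $y^{-2}-\rho$ and
$\rho-1/w$ are $O(\delta y^{-2})$. By \eqref{4.en}, this region contributes
$O(\delta\eta)$ to $I_1+I_2$.

For $|y|\le1$, we have $|\Lambda H_o|\lesssim\eta|y|$ and $|\phi|\lesssim|y|$. So the rest
of $I_1$ is bounded by $C\eta\int\eps^2\rho\,dy\lesssim\eta\eps\lesssim\delta\eta$.
In the rest of $I_2$, we use \eqref{2.taylor} and \eqref{4.flux} in the form
$$
  (\Lambda H_i)\phi_i=-J_i\phi_i'(0)y+O\big(\eta(|y|+\eps)^{3/2}\big).
$$
The first term contributes exactly $b\cdot\phi'(0)$, because $\int_{-1}^1y\rho\,dy=0$.
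By \eqref{4.wb}, the second one contributes at most
$$
  C\eta\int_{-1}^1(|y|+\eps)^{3/2}\big(\delta\rho+\eta L|y|\rho^2\big)dy
  \lesssim\eta\big(\delta+\eta L\eps^{-1/2}\big)\lesssim\delta\eta.
$$
Altogether, $I_1+I_2+I_3=b\cdot\phi'(0)+O(\delta\eta)$, and Lemma \ref{lem.green} yields
$$
  F'(0)=2\nu\one+H_o'(0)=2\nu\one+c_0M^{-1/2}b+O(\delta\eta).
$$
Since $\delta\eta\approx\eps^2/L$, estimate \eqref{4.height} follows from
Lemma \ref{lem.mom}.
\end{proof}

\subsection{End of the proof}

{\em Step 1: The fixed point.} For $(Z,g)\in{\mathcal Z}\times{\mathcal S}$, we define
\begin{align*}
  Z^+&=\Xi^{-1}\big(\eps^{-2}F'(0)-\theta\one-M^{-1/2}(Dq(Z))\big),\\
  g^+&=F'-F'(0)-\ell NJ_0.
\end{align*}
By Lemma \ref{lem.neck}, the argument of $\Xi^{-1}$ is $O(L^{-1/2})$ and
$\|g^+\|_{W^{1,\infty}}\le C\eta$. We fix $\eps$ so small that
$(Z^+,g^+)\in{\mathcal Z}\times{\mathcal S}$ for each of the $N_n$ balls ${\mathcal Z}$ and
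for all $\sigma^\pm$ satisfying \eqref{4.sigma}.

With the topology of locally uniform convergence, ${\mathcal Z}\times{\mathcal S}$ is convex
and compact. The map $(Z,g)\mapsto(Z^+,g^+)$ is continuous. Indeed, if
$(Z_k,g_k)\to(Z,g)$, then $w_k\to w$ locally uniformly and $w_k'\to w'$ weakly-$\star$ in
$L^\infty_{\rm loc}$. The solutions $H_k$ are bounded in $E$, and each weak limit point
solves \eqref{4.H}. By uniqueness, $H_k\rightharpoonup H$ in $E$, and hence $H_k'\to H'$
locally uniformly.

The Schauder--Tychonoff theorem provides a fixed point. By \eqref{4.Xi}, the equation
$Z^+=Z$ means that $DF'(0)=\eps^2Z^2$. Together with $g^+=g$, this turns \eqref{4.wdef} into
\eqref{4.w}. Since $\Lambda U_0=0$, the function ${\mathcal U}=U_0+F$ solves
$$
  M{\mathcal U}''''=\frac{\nu D{\mathcal U}''-\Lambda{\mathcal U}}{D{\mathcal U}'},\qquad
  D{\mathcal U}'=w>0\quad\mbox{in }\R,
$$
and it is therefore smooth. We have $|yw'|\le3w$ and $w(0)=\eps^2Z^2$ with
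$Z\in{\mathcal Z}$. Different balls give different values of $w(0)$ for the same
$\nu$ and $\sigma^\pm$.

{\em Step 2: Decay at infinity.} From now on, constants may depend on $\eps$. For $|y|\ge2$,
equations \eqref{4.F}--\eqref{4.w} become
\begin{equation}\label{4.far}
  MH''''+\frac{\Lambda H}{w}=\nu\frac{DH''}{w},\qquad w=(1+\sigma)(y^2+2\nu D)+DH'.
\end{equation}
We test with $\xi H$, where $\xi=(1-\chi_2)\,y^{2k}(1+y^2/R^2)^{-k}$ and $k\ge1$ is an
integer. This weight is bounded, so the test is justified by the cutoff argument of
Lemma \ref{lem.lin}. It satisfies $y\xi'\ge0$, and $|\xi^{(j)}|\le C_k\xi|y|^{-j}$ for
$|y|\ge4$ and $j=1,2$, uniformly in $R$. From \eqref{2.drift} and Young's inequality,
$$
  \int\xi\Big(|H''|^2+\frac{|H|^2}{y^2}\Big)dy
  \le C_k+C_k\int\xi\Big(\frac{|H'|^2}{y^2}+\frac{|H|^2}{y^4}\Big)dy.
$$
An integration by parts bounds the term with $H'$ by a small multiple of the left-hand side
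plus $C_k+C_k\int\xi|H|^2y^{-4}dy$. Letting $R\to\infty$ and arguing by induction on $k$, we
see that $H$ and $H''$ are square integrable against every polynomial weight. By
interpolation, and by differentiating \eqref{4.far} repeatedly, the same holds for all
derivatives on $\{|y|\ge2\}$. Hence they all decay faster than any power.

{\em Step 3: Rescaling.} Let $U=t^{3/2}{\mathcal U}(x/\sqrt t)$. Then
$U^s(x,t)=\nu^{-1}U(x,t/\nu)$ solves \eqref{1.int} and has the form stated in
Theorem \ref{thm.ss}, with
$$
  \alpha^\pm=\frac{1+\sigma^\pm}{\nu D}.
$$
Its profile $D\pa_xU^s(y,1)=\nu^{-2}w(\sqrt\nu y)$ inherits positivity and the bound
$|yw'|\le3w$. As $\sigma^\pm$ ranges over the open set \eqref{4.sigma}, $\alpha$ ranges
over a nonempty open set ${\mathcal A}$. \qed

\medskip
If $D_1=D_2$, then $p_1=p_2$ in Lemma \ref{lem.alg}, and ${\mathcal A}$ contains points with
$\alpha_1^\pm=\alpha_2^\pm$. A sufficiently small ball around a zero coming from $X_1=s$,
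$X_2=1-s$ gives $w_1(0)\ne w_2(0)$. This proves the fourth remark after
Theorem \ref{thm.main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec.exam}

We check (B1)--(B2) for the three models discussed in \cite[Section 5]{HJT}. For
$\bm c\in\Sigma$ and $\xi\in\R^n$, we use the identities
\begin{equation}\label{5.G}
  \xi\cdot{\mathcal G}(\bm c)\xi=\frac12\sum_{i,j=1}^nc_ic_j(\xi_i-\xi_j)^2
  =\min_{a\in\R}\sum_{i=1}^nc_i(\xi_i-a)^2.
\end{equation}

\subsection{Maxwell--Stefan friction laws}

The fluxes $\bm j=(j_1,\ldots,j_n)$ are determined by
$$
  K(\bm c)\bm j=-{\mathcal G}(\bm c)\na\bm\mu,\qquad\sum_{i=1}^nj_i=0.
$$
Let $K$ be smooth on $\Sigma$ and put $R=\diag(\sqrt{\bm c})$. As in \cite{HJT}, suppose that
for positive $\bm c$ the matrix $R^{-1}KR$ is symmetric, that its kernel is spanned by
$\sqrt{\bm c}$, and that its other eigenvalues lie in a fixed interval
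$[k_*,k^*]\subset(0,\infty)$. The matrix $\widehat K=(K_{ij}+c_i)_{ij}$ equals
$R(R^{-1}KR+\sqrt{\bm c}\otimes\sqrt{\bm c})R^{-1}$. Its determinant is at least
$k_*^{n-1}$ for positive $\bm c$, and by continuity on all of $\Sigma$. Hence
$B=\widehat K^{-1}{\mathcal G}$ is smooth on $\Sigma$. The same representation shows that
$B$ is symmetric and that ${\mathcal G}/k^*\le B\le{\mathcal G}/k_*$.

For the classical law $(K\bm j)_i=\sum_{l\ne i}k_{il}(c_lj_i-c_ij_l)$ with
$k_{il}=k_{li}>0$, the hypotheses follow from \eqref{5.G}, with $k_*=\min k_{il}$ and
$k^*=\max k_{il}$. Thus Theorem \ref{thm.main} applies to all positive friction
coefficients when $n\ge4$, including the case in which they are all equal.

\subsection{The phase separation model of Elliott and Garcke}

The mobility in \cite{ElGa97} is
$$
  B_{ij}(\bm c)=b_i(c_i)\delta_{ij}-\frac{b_i(c_i)b_j(c_j)}{\sum_lb_l(c_l)}.
$$
Suppose that the functions $b_i$ are smooth and that $\lambda_*s\le b_i(s)\le\lambda^*s$ on
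$[0,1]$. Then (B1) holds, and (B2) follows from \eqref{5.G}, since
$\xi\cdot B\xi=\min_a\sum_ib_i(c_i)(\xi_i-a)^2$. In particular, Theorem \ref{thm.main} covers
the multicomponent Cahn--Hilliard system with Flory--Huggins energy and mobility
$c_i(\delta_{ij}-c_j)$.

\subsection{A vapor deposition model}

Here the mobility is given by
$\xi\cdot B(\bm c)\xi=\frac12\sum_{i\ne j}k_{ij}c_ic_j(\xi_i-\xi_j)^2$ with
$k_{ij}=k_{ji}>0$. It is a polynomial in $\bm c$, and \eqref{5.G} gives (B2). Hence, for
$n\ge4$, solutions to
$$
  \pa_tc_i=\diver\sum_{j\ne i}k_{ij}c_ic_j\na(\mu_i-\mu_j),\qquad\mu_i=\log c_i-\Delta c_i,
$$
are in general not determined by their initial data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{ABB96} R.~Almgren, A.~Bertozzi, and M.~P.~Brenner. Stable and unstable
singularities in the unforced Hele-Shaw cell. {\em Phys. Fluids} 8 (1996), 1356--1370.

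\bibitem{BBD95} E.~Beretta, M.~Bertsch, and R.~Dal Passo. Nonnegative solutions of a
fourth-order nonlinear degenerate parabolic equation. {\em Arch. Ration. Mech. Anal.}
129 (1995), 175--200.

\bibitem{CGR26} M.~Conti, A.~Giorgini, and G.~Ricchi. Global weak solutions to the
Cahn--Hilliard equation with degenerate mobility and singular diffusion. Preprint, 2026.
arXiv:2608.06371.

\bibitem{DGKZ93} T.~F.~Dupont, R.~E.~Goldstein, L.~P.~Kadanoff, and S.-M.~Zhou.
Finite-time singularity formation in Hele-Shaw systems. {\em Phys. Rev. E} 47 (1993),
4182--4196.

\bibitem{ElGa96} C.~M.~Elliott and H.~Garcke. On the Cahn--Hilliard equation with
degenerate mobility. {\em SIAM J. Math. Anal.} 27 (1996), 404--423.

\bibitem{ElGa97} C.~M.~Elliott and H.~Garcke. Diffusional phase transitions in
multicomponent systems with a concentration dependent mobility matrix. {\em Physica D}
109 (1997), 242--256.

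\bibitem{ElLu91} C.~M.~Elliott and S.~Luckhaus. A generalised diffusion equation for phase
separation of a multi-component mixture with interfacial free energy. IMA Preprint 887, 1991.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the
Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models.
{\em Commun. Partial Differ. Eqs.} 38 (2013), 2004--2047.

\bibitem{GGM17} P.~Germain, T.-E.~Ghoul, and H.~Miura. On uniqueness for the harmonic map
heat flow in supercritical dimensions. {\em Commun. Pure Appl. Math.} 70 (2017), 2247--2299.

\bibitem{GKO08} L.~Giacomelli, H.~Kn\"upfer, and F.~Otto. Smooth zero-contact-angle
solutions to a thin-film equation around the steady state. {\em J. Differ. Eqs.} 245 (2008),
1454--1506.

\bibitem{HJT} X.~Huo, A.~J\"ungel, and A.~E.~Tzavaras. Existence and weak-strong uniqueness
for Maxwell--Stefan--Cahn--Hilliard systems. arXiv:2205.06478, 2022.

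\bibitem{JiSv15} H.~Jia and V.~\v{S}ver\'ak. Are the incompressible 3d Navier--Stokes
equations locally ill-posed in the natural energy space? {\em J. Funct. Anal.} 268 (2015),
3734--3766.

\bibitem{Joh15} D.~John. On uniqueness of weak solutions for the thin-film equation.
{\em J. Differ. Eqs.} 259 (2015), 4122--4171.

\bibitem{Sho97} R.~E.~Showalter. {\em Monotone Operators in Banach Space and Nonlinear
Partial Differential Equations}. Amer. Math. Soc., Providence, 1997.

\bibitem{Sol65} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems
of differential equations of general form. {\em Trudy Mat. Inst. Steklov} 83 (1965), 3--163.

\bibitem{TaCh26} R.~Taranets and M.~Chugunova. Contact-point behaviour and uniqueness of
weak solutions to the thin-film equation. Preprint, 2026. arXiv:2612.00506.

\end{thebibliography}

\end{document}
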